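\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{assumption}[Theorem]{Assumption}

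\begin{document}
\title[MLE for Volterra processes under minimal sampling conditions]{Maximum likelihood estimation for ergodic Volterra processes under minimal sampling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sampling schemes allow the drift of an ergodic Volterra Ornstein--Uhlenbeck process to be estimated as precisely as from a continuous record. This is possible if and only if the gaps longer than any fixed length fill a vanishing fraction of the observation window. The exact maximum likelihood estimator is then asymptotically normal and efficient, and all its moments converge. In particular, no relation between mesh and horizon is needed. The result holds in every dimension, in the whole ergodic regime, for every nondegenerate, locally square integrable, completely monotone kernel, and also when the diffusion matrix is unknown. For a known diffusion matrix, sufficiency extends to nonlinear dissipative drifts. In dimension one we prove that the estimator is asymptotically normal under every sampling scheme that admits a consistent estimator.
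\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

\subsection{Overview}
A standard model for time series with rough paths and memory is the stochastic Volterra equation
\begin{align}\label{eq:SVE}
 X_t=x_0+\int_0^tK(t-s)b_\theta(X_s)\,ds+\int_0^tK(t-s)\sigma\,dB_s
\end{align}
on $\R^d$. Here $B$ is a $d$-dimensional Brownian motion, $\Sigma=\sigma\sigma^\top$ is invertible, and $K$ is a completely monotone kernel such as $t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha\in(1/2,1]$. The choice $b_\theta(x)=b+\beta x$ with $\theta=(b,\beta)$ gives the Volterra Ornstein--Uhlenbeck (VOU) process. We want to estimate $\theta$ from the values of $X$ on a deterministic partition $\cP_n$ of $[0,T_n]$, where $T_n\to\infty$.

Our starting point is the work of Ben Alaya, Friesen and Kremer \cite{BFK}, who constructed the likelihood for continuous observations. They study the VOU process with $d=1$, $\beta<0$, and a kernel with an $L^2$-H\"older exponent $\gamma>0$, and show that the maximum likelihood estimator (MLE) is asymptotically normal \cite[Theorem 5.1]{BFK}. For discrete data they replace the integrals in this estimator by sums. They obtain the same limit \cite[Theorem 5.5]{BFK} provided that
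\begin{align}\label{eq:old}
 \sqrt{T_n}\,|\cP_n|^{\gamma}\longrightarrow0\qquad\text{and}\qquad n\,\frac{L((0,T_n])}{\sqrt{T_n}}\,|\cP_{m(n)}|^{\gamma}\longrightarrow0 .
\end{align}
In \eqref{eq:old}, $\cP_n$ has $n$ intervals and mesh $|\cP_n|$, $\cP_{m(n)}$ is a second, finer partition, and $L$ is the resolvent of the first kind of $K$. For the fractional kernel with Hurst index $\gamma=0.1$, these conditions require more than $T_n^{60}$ observations, see Example \ref{ex:frac}. The multivariate asymptotics are left open in \cite{BFK}.

The same authors treat the Volterra Cox--Ingersoll--Ross process in \cite{BFK2}. Gloter and Yoshida \cite{GY} obtain efficient estimators for nonlinear Volterra equations with small noise and fixed horizon, under a fast sampling condition. For equations driven by fractional Brownian motion, local asymptotic normality (LAN) is proved in \cite{LNT} for continuous observations, and in \cite{CSZ} for a mixed linear model under a polynomial mesh condition. For ergodic Markov diffusions, LAN is known to require only a vanishing mesh and a diverging horizon \cite{Gobet,Ning}, and the exact MLE is studied in \cite{Nguyen} for polynomially decaying meshes. We know of no result for \eqref{eq:SVE} with a non-Markovian kernel that reaches the continuous-time precision without a rate condition.

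\subsection{Sampling without loss of information}
For $\cP=\{0=t_0<\dots<t_\ell=T\}$ with gaps $\Delta_j=t_j-t_{j-1}$, define
\begin{align}\label{eq:delta}
 \delta(\cP)=\frac1T\sum_{j=1}^{\ell}\Delta_j(\Delta_j\wedge1)\ \le\ |\cP|\wedge 1.
\end{align}
Let $\widehat\theta_n$ maximise the exact likelihood of the sample over a compact parameter set. Our main result, Theorem \ref{thm:main}, states that
\begin{align}\label{eq:mainintro}
 T_n\to\infty\ \text{ and }\ \delta(\cP_n)\to0\qquad\text{imply}\qquad \sqrt{T_n}\,(\widehat\theta_n-\theta)\Longrightarrow\cN(0,I(\theta)^{-1}),
\end{align}
where $I(\theta)$ is the Fisher information per unit time of the continuous record. The convergence is locally uniform, all moments converge, and $\widehat\theta_n$ is locally asymptotically minimax. The theorem covers every ergodic VOU process in every dimension, as well as nonlinear dissipative drifts, and it needs no H\"older condition on $K$. Passing from the discretised estimator of \cite{BFK} to another one cannot be avoided, see Example \ref{ex:markov}.

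The main step is to show that the continuous-time score is a function of the sample up to an error $o(\sqrt{T_n})$. That this transfers LAN goes back to Le Cam and Yang \cite{LY}, and the same route is taken in \cite{Ning}. For a Markov process the errors on different gaps can be made orthogonal, which is not available here. Instead, we recover a smoothed version of the noise with an integrable filter whose bandwidth does not depend on the mesh. The resulting statistic may have a bias much larger than $\sqrt{T_n}$, but only the variance of its error matters. We bound this variance by a Gaussian Poincar\'e inequality that is uniform in the horizon. The same statistics provide the tests needed in the method of Ibragimov and Has'minskii \cite{IH}.

\subsection{Application to the Volterra Ornstein--Uhlenbeck process}
For the VOU process we prove three further results.

Theorem \ref{thm:nec} shows that \eqref{eq:mainintro} is optimal. If $\delta(\cP_n)\not\to0$, then no regular estimator has the limit law $\cN(0,I(\theta)^{-1})$.

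Theorem \ref{thm:any} treats coarser samples. Let $N(\cP)$ be the number of intervals $(i,i+1]$, $i=0,1,\dots$, that contain a point of $\cP$. No consistent estimator exists unless $N(\cP_n)\to\infty$. For $d=1$ this condition alone makes the MLE asymptotically normal, at rate $\sqrt{N(\cP_n)}$. This includes low-frequency, sparse and clustered observations.

Theorem \ref{thm:sigma} shows that \eqref{eq:mainintro} remains true when $\Sigma$ is unknown and is estimated jointly with the drift.

\subsection{Structure of the work}
Section \ref{sec:2} contains the assumptions and the required properties of the kernel. Section \ref{sec:3} proves concentration bounds and a Law of Large Numbers. In Section \ref{sec:4} we approximate stochastic integrals by functions of the sample, and in Section \ref{sec:5} we prove \eqref{eq:mainintro}. Section \ref{sec:6} is devoted to the VOU process and Section \ref{sec:7} to examples. The appendix gives the general argument leading from likelihood ratios to the MLE.

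Throughout, $H=L^2([0,T];\R^d)$, and functions are extended by zero outside their domain. Constants, including those hidden in $\lesssim$ and $\asymp$, do not depend on $T$, on the partition, or on the parameter in a given compact set.

\section{Kernels, stability and likelihood}\label{sec:2}

\subsection{Completely monotone Volterra kernels}
The following condition is in force throughout the paper.

\begin{assumption}\label{A}
The kernel $K\in L^2_{loc}(\R_+;\R^{d\times d})$ is smooth on $(0,\infty)$, the matrices $(-1)^nK^{(n)}(t)$ are symmetric and positive semidefinite for all $n\ge0$ and $t>0$, and $K(t)$ is positive definite for some $t>0$.
\end{assumption}

For $\lambda>0$ let $G_\lambda$ be the resolvent of the second kind of $\lambda K$, so that $G_\lambda+\lambda K*G_\lambda=G_\lambda+\lambda G_\lambda*K=\lambda K$. By \cite[Chapter 5, Theorem 3.1]{GLS}, $G_\lambda$ is completely monotone and integrable on $\R_+$. Its Laplace transform is $\widehat G_\lambda=\Id-(\Id+\lambda\widehat K)^{-1}$. Put $G=G_1$. Young's inequality gives $G\in L^2_{loc}$. Since $|G|$ is nonincreasing and integrable,
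\begin{align}\label{eq:amalgam}
 \sum_{j\ge0}\|G\|_{L^2(j,j+1)}<\infty .
\end{align}

\begin{Lemma}\label{lem:kernel}
The following assertions hold.
\begin{enumerate}
\item[(a)] There is a nondecreasing function $w$ on $(0,1]$ with $w(0+)=0$ such that $\|G-G(\cdot-r)\|_{L^p}\le w(\eta)$ for $p=1,2$ and $0\le r\le\eta$. Moreover, for $v\in H$ and measurable $r:[0,T]\to[0,\eta]$,
\[
 \int_0^T|(G*v)(t)-(G*v)(t-r(t))|^2dt\le w(\eta)^2\|v\|_H^2 .
\]
\item[(b)] We have $|\widehat G(z)^{-1}|\lesssim|1+z|$ for $\operatorname{Re}z\ge0$. Each $\phi\in H^1(\R_+;\R^d)$ with $\phi(0)=0$ can be written as $\phi=G*h$ with $\|h\|_{L^2}\lesssim\|\phi\|_{H^1}$.
\item[(c)] Let $\kappa_r=r^{-1}\1_{[0,r]}\Id$. For all $r,\e>0$ there is $\psi\in L^1(\R_+;\R^{d\times d})$ such that $\|\psi*G-\kappa_r\|_{L^1}+\|\psi*G-\kappa_r\|_{L^2}\le\e$.
\end{enumerate}
\end{Lemma}
\begin{proof}
\textit{(a)} Let $w_j(\eta)=\sup_{0\le r\le\eta}\|G-G(\cdot-r)\|_{L^2(j,j+1)}$ and $w=\sum_{j\ge0}w_j$. Then $w(0+)=0$ by \eqref{eq:amalgam} and dominated convergence, and the first bound is clear. The difference under the integral is at most $\sum_jw_j(\eta)\|v\|_{L^2(t-j-1,t-j)}$, so the second bound follows from Minkowski's inequality.

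\textit{(b)} By Bernstein's theorem, $G(t)=\int_{(0,\infty)}e^{-xt}\mathfrak m(dx)$ with a positive semidefinite matrix measure $\mathfrak m$. If $v^*\mathfrak mv=0$, then $Gv=0$, hence $Kv=Gv+K*Gv=0$ and $v=0$. Thus $\int(1\wedge x^{-1})\mathfrak m(dx)$ is positive definite. For $\operatorname{Re}z\ge0$,
\[
 \operatorname{Re}\frac{1+z}{x+z}=\frac{x+(1+x)\operatorname{Re}z+|z|^2}{x^2+2x\operatorname{Re}z+|z|^2}\ge1\wedge x^{-1}.
\]
Therefore $\operatorname{Re}\big((1+z)v^*\widehat G(z)v\big)\gtrsim|v|^2$, which proves the first claim. The function $(1+z)\widehat\phi$ is the transform of $\phi+\phi'$. So $\widehat G^{-1}\widehat\phi$ lies in the Hardy space of the right half-plane, with norm $\lesssim\|\phi\|_{H^1}$, and is the transform of the required $h$.

\textit{(c)} Laplace transforms show that $G_\lambda=\lambda G+(1-\lambda)G_\lambda*G$. Hence $\psi=\lambda\kappa_r+(1-\lambda)\kappa_r*G_\lambda$ satisfies $\psi*G=\kappa_r*G_\lambda$. We have $\widehat G_\lambda(1)\le\widehat G_\lambda(0)\le\Id$, and $\widehat G_\lambda(1)\to\Id$ as $\lambda\to\infty$. Since $|G_\lambda|\le\tr G_\lambda$, it follows that $\|G_\lambda\|_{L^1}\le d$, $\int G_\lambda\to\Id$ and $\int(1-e^{-t})|G_\lambda(t)|dt\to0$. Thus $G_\lambda$ is an approximate identity, and $\kappa_r*G_\lambda\to\kappa_r$ in $L^1$ and in $L^2$.
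\end{proof}

\subsection{Ergodic regime}
Let $\cC$ be the Banach space of $C^1$ maps $a:\R^d\to\R^d$ with finite norm $\|a\|_\cC=|a(0)|+\sup|\nabla a|+\mathrm{Lip}(\nabla a)$.

\begin{assumption}\label{B}
The matrix $\sigma\in\R^{d\times d}$ is invertible, and $\theta$ ranges over an open set $\mathcal O\subset\R^k$.
\begin{enumerate}
\item[(i)] The map $\theta\mapsto b_\theta\in\cC$ is injective and $C^1$, and each derivative $\dot b_\theta:\R^k\to\cC$ is injective.
\item[(ii)] For each compact $\Theta\subset\mathcal O$ there is a constant $C$ with the following property. Let $\theta\in\Theta$, $T>0$, $h\in H$, and let $(A_t)_{t\le T}$ be measurable with values in the closed convex hull of $\{\nabla b_\theta(x):x\in\R^d\}$. Then the solution of $y=K*(Ay+h)$ satisfies $\|y\|_H\le C\|h\|_H$.
\end{enumerate}
\end{assumption}

Condition (ii) is a finite gain condition in the sense of control theory. The next remark is the usual passivity argument \cite{Zames}.

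\begin{Remark}\label{rem:diss}
Condition (ii) holds for every kernel if $v^\top\nabla b_\theta(x)v\le-c_0|v|^2$ for all $x,v$, with $c_0>0$ locally uniform in $\theta$. Indeed, $\widehat K(z)$ has positive semidefinite Hermitian part for $\operatorname{Re}z>0$, so $\langle K*v,v\rangle_H\ge0$ by Plancherel's theorem. Taking $v=Ay+h$ gives $0\le-c_0\|y\|_H^2+\|y\|_H\|h\|_H$.
\end{Remark}

For the VOU process let $E_\beta$ solve $E_\beta=K+K*\beta E_\beta$, or equivalently $E_\beta=G+G*(\beta+\Id)E_\beta$. Then
\begin{align}\label{eq:VOU}
 X_t=x_0+\int_0^tE_\beta(s)\,ds\;(b+\beta x_0)+\int_0^tE_\beta(t-s)\sigma\,dB_s .
\end{align}
By Lemma \ref{lem:kernel}(b), $\widehat K^{-1}=\widehat G^{-1}-\Id$ extends continuously to $\operatorname{Re}z\ge0$. The next lemma shows that Assumption \ref{B} covers the whole ergodic regime.

\begin{Lemma}\label{lem:S}
For $\beta\in\R^{d\times d}$ the following are equivalent:
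\begin{enumerate}
\item[(a)] $\det(\widehat K(z)^{-1}-\beta)\ne0$ for $\operatorname{Re}z\ge0$;
\item[(b)] $E_\beta\in L^1(\R_+)\cap L^2(\R_+)$;
\item[(c)] $\sup_{t\ge0}\E|X_t|^2<\infty$ for every $b\in\R^d$.
\end{enumerate}
The set $\mathcal S$ of these matrices is open, and the VOU process satisfies Assumption \ref{B} with $\mathcal O=\R^d\times\mathcal S$. If $d=1$, then $\mathcal S=(-\infty,1/\|K\|_{L^1})$.
\end{Lemma}
\begin{proof}
Under (a), $\Id-\widehat G(z)(\beta+\Id)$ is invertible for $\operatorname{Re}z\ge0$. By the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}, the kernel $-G(\beta+\Id)$ then has an integrable resolvent, which gives (b). Formula \eqref{eq:VOU} shows that (b) implies (c).

Under (c), $E_\beta\in L^2$ and $\int_0^tE_\beta$ is bounded. Hence $\widehat E_\beta=(\widehat K^{-1}-\beta)^{-1}$ on $\operatorname{Re}z>0$, and $\widehat E_\beta(x)$ stays bounded as $x\downarrow0$. This gives (a) for $\operatorname{Re}z>0$ and for $z=0$. Near $\mathrm iy\ne0$ the function $\widehat K^{-1}$ is analytic. A zero of the determinant at $\mathrm iy$ would force $|\widehat E_\beta(x+\mathrm iy)|\gtrsim x^{-1}$, whereas $E_\beta\in L^2$ gives the bound $O(x^{-1/2})$.

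The identity $E_{\beta'}=E_\beta+E_\beta*(\beta'-\beta)E_{\beta'}$ and a Neumann series show that $\mathcal S$ is open and that $\beta\mapsto E_\beta\in L^1\cap L^2$ is smooth. Condition (ii) follows since $y=E_\beta*h$, and (i) is clear. If $d=1$, then $1/\widehat K(z)$ is real only for real $z$, and it increases from $1/\|K\|_{L^1}$ to $\infty$ on $\R_+$.
\end{proof}

\subsection{The likelihood}
Let $W$ be a Brownian motion under $\Q$, with completed natural filtration $(\F_t)$, and let $X$ be a predictable version of $x_0+K*\sigma dW$. Stochastic convolutions are associative \cite[Lemma 2.1]{ALP}. As in \cite{BFK}, this gives $\sigma W=L*(X-x_0)$, so $\F_T$ is the information in the continuous record. Set
\[
 \Lambda_T(\theta)=\exp\Big(\int_0^T(\sigma^{-1}b_\theta(X_t))^\top dW_t-\frac12\int_0^T|\sigma^{-1}b_\theta(X_t)|^2dt\Big).
\]
Since $X$ is Gaussian and $b_\theta$ grows linearly, Novikov's condition holds on short intervals. So $d\P_\theta=\Lambda_T(\theta)d\Q$ is a probability measure on $\F_T$. Under $\P_\theta$, the process $B^\theta=W-\int_0^\cdot\sigma^{-1}b_\theta(X_t)dt$ is a Brownian motion, and $X$ is the pathwise unique solution of \eqref{eq:SVE} driven by it. This is the likelihood of \cite[Corollary 2.4]{BFK}. For constant $\sigma$ it requires no regularity of paths.

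For $a\in\cC$ write $M_T^\theta(a)=\int_0^Ta(X_t)^\top dB_t^\theta$. Along a segment $\theta_s=\theta+s(\theta'-\theta)$ in $\mathcal O$, the stochastic Fubini theorem provides an absolutely continuous version of $s\mapsto\Lambda_T(\theta_s)$ with
\begin{align}\label{eq:dLambda}
 \frac{d}{ds}\Lambda_T(\theta_s)=\Lambda_T(\theta_s)M_T^{\theta_s}(c_s),\qquad c_s=\sigma^{-1}\dot b_{\theta_s}(\theta'-\theta).
\end{align}

\section{Concentration and the Law of Large Numbers}\label{sec:3}

In Sections \ref{sec:3}--\ref{sec:5} we suppose that Assumption \ref{B} holds and that $\Theta\subset\mathcal O$ is compact. Under $\P_\theta$ we write $B=B^\theta$.

\subsection{A Poincar\'e inequality}
Let $f_\theta(x)=b_\theta(x)+x-x_0$. Convolving \eqref{eq:SVE} with $G$ and using $G*K=K-G$ gives the equivalent equation
\begin{align}\label{eq:G}
 X=x_0+G*f_\theta(X)+U,\qquad U=G*\sigma dB .
\end{align}
For $A$ as in Assumption \ref{B}(ii) and $u\in H$,
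\begin{align}\label{eq:gain}
 y=u+G*((A+\Id)y)\qquad\text{implies}\qquad\|y\|_H\lesssim\|u\|_H,
\end{align}
because $z=y-u$ solves $z=K*(Az+(A+\Id)u)$.

By \eqref{eq:gain} and the mean value theorem, the solution map $U\mapsto X$ of \eqref{eq:G} is Lipschitz on $H$. It is also G\^ateaux differentiable. Indeed, its difference quotients solve the equation in \eqref{eq:gain} with matrices $A^\epsilon$ that converge boundedly and in measure to $A=\nabla b_\theta(X)$. They therefore differ from the solution $y$ for $A$ by $\lesssim\|(A^\epsilon-A)y\|_H\to0$. Let $D_h$ denote the derivative along the shift $B\mapsto B+\epsilon\int_0^\cdot h_sds$, where $h\in H$. We obtain
\begin{align}\label{eq:DX}
 D_hX=G*v,\qquad v=\nabla f_\theta(X)D_hX+\sigma h,\qquad\|v\|_H\lesssim\|h\|_H ,
\end{align}
with a deterministic constant. By \eqref{eq:G}, the first identity also holds at each fixed time.

The random variables $F$ used below are locally Lipschitz, G\^ateaux differentiable functions of a centred Gaussian element $\Xi$ of a separable Hilbert space. The components of $\Xi$ are $U$, finitely many values $U_t$, and one further convolution $\rho*dB\in H$. Such functions are Hadamard differentiable, so the chain rule applies. With $|DF|=\sup_{\|h\|_H\le1}|D_hF|$, the Maurey--Pisier inequality \cite{Pisier} states that
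\begin{align}\label{eq:MP}
 \|F-\E F\|_{L^p}\le C_p\,\big\||DF|\big\|_{L^p},\qquad p\ge2,
\end{align}
where $C_p$ depends only on $p$. To see it, take an independent copy $\Xi'$ and integrate the derivative of $F$ along $\Xi_s=\Xi\sin s+\Xi'\cos s$ over $[0,\pi/2]$. Given $\Xi_s$, this derivative is centred normal with standard deviation $|DF|(\Xi_s)$. For dissipative diffusions, concentration bounds of this kind are found in \cite{DGW}.

\begin{Lemma}\label{lem:moments}
For $p\ge2$, $\theta\in\Theta$ and $0<t-s\le1$ we have $\|X_s\|_{L^p(\P_\theta)}\le C_p$ and $\|X_t-X_s\|_{L^p(\P_\theta)}\le C_p\,w(t-s)$.
\end{Lemma}
\begin{proof}
Write \eqref{eq:G} as $X=u+G*v$, where $v=(A+\Id)X$, $A_t=\int_0^1\nabla b_\theta(rX_t)dr$ and $u=x_0+G*f_\theta(0)+U$. Then $\sup_t\E|u_t|^2\lesssim1$. Fix $T$, and for $R\ge1$ put
\[
 n_R^2=\sup_{s\in\R}\E\int_{[s,s+R]\cap[0,T]}|X_t|^2dt<\infty .
\]
Let $\chi:\R\to[0,1]$ be $1/R$-Lipschitz, equal to $1$ on $[s,s+R]$ and to $0$ outside $[s-R,s+2R]$. Then
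\[
 \chi X=\chi u+e+G*((A+\Id)\chi X),\qquad e_t=\int_0^tG(r)(\chi(t)-\chi(t-r))v_{t-r}\,dr .
\]
For fixed $r$, the function $\chi-\chi(\cdot-r)$ is bounded by $1\wedge(r/R)$ and supported in six intervals of length $R$. Hence \eqref{eq:gain} and Minkowski's inequality give
\[
 n_R\le C\sqrt R+Cn_R\int_0^\infty|G(r)|\,(1\wedge(r/R))\,dr .
\]
For a large $R$ not depending on $T$, the last term is at most $n_R/2$, so $n_R\lesssim1$. Now \eqref{eq:amalgam} yields $\|X_t\|_{L^2}\lesssim1+n_R\sum_j\|G\|_{L^2(j,j+1)}\lesssim1$. Since $|DX_t|\lesssim1$ by \eqref{eq:DX}, inequality \eqref{eq:MP} bounds all higher moments. The bound on increments follows from \eqref{eq:G} and Lemma \ref{lem:kernel}(a).
\end{proof}

\subsection{Law of Large Numbers}
Laws of Large Numbers for Volterra processes were obtained in \cite{BFK} from asymptotic independence, see also \cite{BBCF}. Here we use \eqref{eq:gain}.

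\begin{Theorem}\label{thm:LLN}
There are probability measures $\pi_\theta$ on $\R^d$ with full support, continuous in $\theta$ for the Wasserstein distance $\mathcal W_2$, such that
\[
 \lim_{T\to\infty}\ \sup_{\theta\in\Theta}\ \sup_{\|a\|_\cC,\|c\|_\cC\le1}\E_\theta\Big|\frac1T\int_0^Ta(X_t)^\top c(X_t)\,dt-\int a^\top c\,d\pi_\theta\Big|^2=0 .
\]
\end{Theorem}
\begin{proof}
\textit{Step 1.} For $s\ge0$, the process $X_{s+\cdot}$ solves \eqref{eq:G} driven by $B_{s+\cdot}-B_s$, with the additional forcing $u^s_t=\int_0^sG(s+t-r)(f_\theta(X_r)dr+\sigma dB_r)$. By Lemma \ref{lem:moments},
\[
 \|u^s_t\|_{L^2}\lesssim\tau(t):=\|G\|_{L^1(t,\infty)}+\|G\|_{L^2(t,\infty)}\longrightarrow0,\qquad t\to\infty.
\]
Let $X^s$ be the solution with the same noise and without this forcing. It has the law of $X$, and \eqref{eq:gain} gives $\E\int_0^R|X_{s+t}-X^s_t|^2dt\lesssim\int_0^R\tau^2$. Let $\nu_T$ be the average of the laws of $X_t$ over $[0,T]$. Cutting $[0,T]$ into blocks of length $R$ yields
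\[
 \mathcal W_2(\nu_T,\nu_R)^2\lesssim\frac1R\int_0^R\tau(t)^2dt+\frac RT,\qquad T\ge R.
\]
Thus $\nu_T$ converges in $\mathcal W_2$ to some $\pi_\theta$, uniformly on $\Theta$. Since $|\nabla(a^\top c)(x)|\lesssim1+|x|$, the mean of the time average converges uniformly. Its variance is $O(1/T)$ by \eqref{eq:DX} and \eqref{eq:MP}. Applying \eqref{eq:gain} to two solutions with the same noise gives $\mathcal W_2(\pi_\theta,\pi_{\theta'})\lesssim\|b_\theta-b_{\theta'}\|_\cC$.

\textit{Step 2.} Let $t\ge1$, $v\in\R^d$ and $\phi(s)=(1-|s-t|)_+v$. By Lemma \ref{lem:kernel}(b), $\phi=G*h_0$ with $\|h_0\|_{L^2}\lesssim|v|$. Then $X+\phi$ solves \eqref{eq:G} with $dB$ replaced by $dB+h\,ds$, where $\sigma h=h_0+f_\theta(X)-f_\theta(X+\phi)$. The process $h$ is adapted and $\|h\|_{L^2}\lesssim|v|$. For bounded continuous $g\ge0$, Girsanov's theorem and the Cauchy--Schwarz inequality give $(\E g(X_t))^2\le e^{C|v|^2}\E g(X_t+v)^2$. Averaging over $t$, we find
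\[
 \Big(\int g\,d\pi_\theta\Big)^2\le e^{C|v|^2}\int g(\cdot+v)^2d\pi_\theta .
\]
So the support of $\pi_\theta$ is invariant under all translations.
\end{proof}

Viewing $\dot b_\theta(x)$ as a $d\times k$ matrix, we define
\[
 I(\theta)=\int\dot b_\theta(x)^\top\Sigma^{-1}\dot b_\theta(x)\,\pi_\theta(dx).
\]
By Theorem \ref{thm:LLN} and Assumption \ref{B}(i), this matrix is continuous in $\theta$ and positive definite.

\section{Recovery of stochastic integrals from discrete observations}\label{sec:4}

By a \emph{statistic} we mean a measurable function of $(X_t)_{t\in\cP}$. The point of the next result is that $\delta_0$ does not depend on $T$.

\begin{Proposition}\label{prop:rec}
For each $\e\in(0,1)$ there is $\delta_0>0$ with the following property. If $T\ge1$ and $\delta(\cP)\le\delta_0$, then there are statistics $F_\theta(a)$ and $Q(a,c)$, continuous and linear in each of $a,c\in\cC$, such that for $\theta,\vartheta\in\Theta$ and $\|a\|_\cC,\|c\|_\cC\le1$:
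\begin{enumerate}
\item[(a)] $|\E_\theta F_\theta(a)|\le\e T$ and $\Var_\theta\big(F_\theta(a)-M_T^\theta(a)\big)\le\e^2T$;
\item[(b)] $\|F_\theta(a)-\E_\vartheta F_\theta(a)\|_{L^p(\P_\vartheta)}\le C_{p,\e}\sqrt T$ for all $p\ge2$;
\item[(c)] $F_\theta(a)-F_\vartheta(a)=Q\big(a,\sigma^{-1}(b_\vartheta-b_\theta)\big)$, and
\[
 \Big|\E_\theta Q(a,c)-\E_\theta\int_0^Ta(X_t)^\top c(X_t)\,dt\Big|\le\e T .
\]
\end{enumerate}
If $a$ and $b_\theta$ are affine, then $F_\theta(a)$ is a polynomial of degree at most two in the sample.
\end{Proposition}
\begin{proof}
We choose, in this order, a small $r\in(0,1/2)$, a filter $\psi$ from Lemma \ref{lem:kernel}(c) for which $\rho=\sigma^{-1}(\psi*G)\sigma-\kappa_r$ is small in $L^1\cap L^2$, and finally $\delta_0$. For $x\in H$ define
\begin{gather*}
 \mathcal A(x)_t=\1_{\{t\ge r\}}a(x_{t-r}),\qquad \mathcal R_\theta(x)=\sigma^{-1}\psi*\big(x-x_0-G*f_\theta(x)\big),\\
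 \Phi_\theta(x)=\langle\mathcal A(x),\mathcal R_\theta(x)\rangle_H .
\end{gather*}
Under $\P_\theta$, equation \eqref{eq:G} gives $\mathcal R_\theta(X)=(\kappa_r+\rho)*dB$.

\textit{Step 1.} By the stochastic Fubini theorem,
\[
 \langle\mathcal A(X),\kappa_r*dB\rangle_H=\int_0^T\bar a_s^\top dB_s,\qquad\bar a_s=\frac1r\int_{s\vee r}^{(s+r)\wedge T}a(X_{t-r})\,dt .
\]
The delay in $\mathcal A$ makes $\bar a$ adapted. So this term is centred. By the It\^o isometry and Lemma \ref{lem:moments}, its mean square distance from $M_T^\theta(a)$ is $\lesssim Tw(r)^2+r$.

\textit{Step 2.} The remainder $F'=\langle\mathcal A(X),\rho*dB\rangle_H$ satisfies $|\E F'|\lesssim T\|\rho\|_{L^2}$. By \eqref{eq:DX},
\[
 |DF'|\lesssim\|\rho*dB\|_H+\|\rho\|_{L^1}\|\mathcal A(X)\|_H .
\]
Hence \eqref{eq:MP} gives $\Var F'\lesssim T(\|\rho\|_{L^2}^2+\|\rho\|_{L^1}^2)$. The constants in Steps 1 and 2 do not depend on $r$ or $\psi$. We may thus choose $r$ and $\psi$ so that $\Phi_\theta(X)$ satisfies (a) with $\e/2$ in place of $\e$.

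\textit{Step 3.} Let $\eta=\sqrt{\delta(\cP)}$, and let $\mathcal B$ be the union of the intervals $[t_{j-1},t_j)$ with $\Delta_j>\eta$. By \eqref{eq:delta}, $|\mathcal B|\le\eta T$. For a path $x$ put $x^\cP=0$ on $\mathcal B$, and $x^\cP=x_{t_{j-1}}$ on each remaining interval $[t_{j-1},t_j)$. We define
\[
 F_\theta(a)=\Phi_\theta(X^\cP),\qquad Q(a,c)=\langle\mathcal A(X^\cP),(\kappa_r+\rho)*c(X^\cP)\rangle_H .
\]
The identity in (c) and the last assertion are immediate.

Write $[Y]_p=(T^{-1}\E\int_0^T|Y_t|^pdt)^{1/p}$. By Lemma \ref{lem:moments},
\begin{align}\label{eq:XP}
 [X]_p+[X^\cP]_p\le C_p,\qquad[X-X^\cP]_4\lesssim\omega:=w(\eta)+\eta^{1/4}.
\end{align}
Let $\mathbf T_1$ and $\mathbf T_2$ be convolution with $\sigma^{-1}\psi$ and with $\sigma^{-1}\psi*G$. These operators and their adjoints are bounded for $[\,\cdot\,]_p$, uniformly in $T$. The gradient of $\Phi_\theta$ in $H$ is
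\[
 \nabla\Phi_\theta(x)_t=\1_{\{t\le T-r\}}\nabla a(x_t)^\top\mathcal R_\theta(x)_{t+r}+(\mathbf T_1^*\mathcal A(x))_t-\nabla f_\theta(x_t)^\top(\mathbf T_2^*\mathcal A(x))_t .
\]
Put $g=\nabla\Phi_\theta(X)$ and $\widetilde g=\nabla\Phi_\theta(X^\cP)$. The maps $\nabla a$ and $\nabla f_\theta$ are bounded and Lipschitz. So H\"older's inequality and \eqref{eq:XP} give, under every $\P_\vartheta$ with $\vartheta\in\Theta$,
\[
 [g]_p+[\widetilde g]_p\le C_{p,\psi},\qquad[g-\widetilde g]_2\le C_\psi\omega,\qquad\E|\Phi_\theta(X)-\Phi_\theta(X^\cP)|\le C_\psi\omega T .
\]

\textit{Step 4.} Let $\|h\|_H\le1$ and $y=D_hX$. By \eqref{eq:DX} and Lemma \ref{lem:kernel}(a), we have $\|y\|_H+\|y^\cP\|_H\lesssim1$ and $\|\1_{\mathcal B^c}y-y^\cP\|_H\lesssim w(\eta)$. Moreover,
\[
 D_h\big(\Phi_\theta(X)-\Phi_\theta(X^\cP)\big)=\langle\1_{\mathcal B}g,y\rangle_H+\langle g,\1_{\mathcal B^c}y-y^\cP\rangle_H+\langle g-\widetilde g,y^\cP\rangle_H .
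\]
Since $[\1_{\mathcal B}g]_2\le\eta^{1/4}[g]_4$, inequality \eqref{eq:MP} yields
\[
 \Var_\theta\big(\Phi_\theta(X)-\Phi_\theta(X^\cP)\big)\le C_\psi\,\omega^2T .
\]
This proves (a) for small $\delta_0$. Assertion (b) follows from \eqref{eq:MP} under $\P_\vartheta$, because $|DF_\theta(a)|\lesssim\|\widetilde g\|_H$ and $\big\|\|\widetilde g\|_H\big\|_{L^p}\le\sqrt T\,[\widetilde g]_p$. Finally, by Lemma \ref{lem:moments} and \eqref{eq:XP},
\[
 [\mathcal A(X^\cP)-a(X)]_2+[(\kappa_r+\rho)*c(X^\cP)-c(X)]_2\lesssim w(r)+\sqrt r+\|\rho\|_{L^1}+\omega ,
\]
with a constant independent of $r$ and $\psi$. This gives the bound in (c).
\end{proof}

\section{Maximum likelihood estimation}\label{sec:5}

\subsection{Tests}
The bias of $F_\theta(a)$ may exceed its standard deviation by far. It varies slowly with $\theta$, however, and this suffices to separate nearby parameters.

\begin{Lemma}\label{lem:test}
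There are $c_1,\delta_1,T_1>0$ with the following property. If $T\ge T_1$ and $\delta(\cP)\le\delta_1$, then for all distinct $\theta,\theta'\in\Theta$ there is a statistic $F$ with
\[
 \E_{\theta'}F-\E_\theta F\ge c_1T|\theta'-\theta|,\qquad\|F-\E_\vartheta F\|_{L^p(\P_\vartheta)}\le C_p\sqrt T\quad(p\ge2,\ \vartheta\in\{\theta,\theta'\}).
\]
For the VOU process, $F$ is a polynomial of degree at most two in the sample.
\end{Lemma}
\begin{proof}
Choose $r_0>0$ such that the closed $r_0$-neighbourhood of $\Theta$ lies in $\mathcal O$, and apply Proposition \ref{prop:rec} on this neighbourhood. Put
\[
 a=\frac{\sigma^{-1}(b_{\theta'}-b_\theta)}{|\theta'-\theta|},\qquad F=F_\theta(a),\qquad e(\vartheta)=\E_\vartheta F_\vartheta(a).
\]
By Assumption \ref{B}(i), the functions $a$ lie in a compact subset of $\cC\setminus\{0\}$. By Theorem \ref{thm:LLN} there are $c_1>0$ and $T_1\ge1$ with $\E_{\theta'}\int_0^T|a(X_t)|^2dt\ge2c_1T$ for $T\ge T_1$.

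We claim that $|e(\theta')-e(\theta)|\le C\e T|\theta'-\theta|$, with $C$ independent of $\e$. For $|\theta'-\theta|>r_0$ this follows from the first bound in Proposition \ref{prop:rec}(a). Otherwise the segment $(\theta_s)$ stays in the neighbourhood. Then \eqref{eq:dLambda}, Proposition \ref{prop:rec}(c) and Fubini's theorem give
\[
 e(\theta')-e(\theta)=\int_0^1\Big(\E_{\theta_s}\big[F_{\theta_s}(a)M_T^{\theta_s}(c_s)\big]-\E_{\theta_s}Q(a,c_s)\Big)ds .
\]
Both expectations equal $\E_{\theta_s}\int_0^Ta(X_t)^\top c_s(X_t)dt$ up to an error $C\e T|\theta'-\theta|$. For the first one, use that $M_T^{\theta_s}(c_s)$ is centred, the variance bound in (a), and the It\^o isometry. For the second one, use (c). This proves the claim. Therefore
\[
 \E_{\theta'}F-\E_\theta F=|\theta'-\theta|\,\E_{\theta'}Q(a,a)+e(\theta')-e(\theta)\ge(2c_1-C\e)T|\theta'-\theta| .
\]
Fix $\e\le c_1/C$. The moment bound is Proposition \ref{prop:rec}(b).
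\end{proof}

\subsection{Continuous and discrete observations}
Let $\cP_n$ be a partition of $[0,T_n]$ with any number of points, and let $\G_n$ be generated by $(X_t)_{t\in\cP_n}$. The likelihood of the sample is $p_n(\theta)=\E_\Q[\Lambda_{T_n}(\theta)\mid\G_n]$. By \eqref{eq:Lm} below and Kolmogorov's criterion, it has a version that is continuous in $\theta$. Let $\widehat\theta_n$ be a measurable maximiser of $p_n$ over $\Theta$, and let $\Theta_0$ be a compact subset of the interior of $\Theta$. The normalised score of the continuous record is
\[
 \xi_n(\theta)=\frac1{\sqrt{T_n}}\int_0^{T_n}(\sigma^{-1}\dot b_\theta(X_t))^\top dB^\theta_t .
\]

\begin{Theorem}\label{thm:main}
Suppose that Assumptions \ref{A} and \ref{B} hold, that $T_n\to\infty$ and that $\delta(\cP_n)\to0$.
\begin{enumerate}
\item[(a)] Under $\P_\theta$, uniformly in $\theta\in\Theta_0$, we have $\xi_n(\theta)\Longrightarrow\cN(0,I(\theta))$ and, for each $u\in\R^k$,
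\[
 \log\frac{p_n(\theta+u/\sqrt{T_n})}{p_n(\theta)}=u^\top\xi_n(\theta)-\frac12u^\top I(\theta)u+o_{\P_\theta}(1).
\]
\item[(b)] Uniformly in $\theta\in\Theta_0$, and with convergence of all moments,
\[
 \sqrt{T_n}\,(\widehat\theta_n-\theta)=I(\theta)^{-1}\xi_n(\theta)+o_{\P_\theta}(1)\Longrightarrow\cN(0,I(\theta)^{-1}).
\]
\item[(c)] For $\theta\in\Theta_0$, $p\ge1$ and any estimators $\widetilde\theta_n$, even if based on the continuous record,
\[
 \lim_{r\downarrow0}\liminf_{n\to\infty}\sup_{|\vartheta-\theta|<r}\E_\vartheta\big|\sqrt{T_n}(\widetilde\theta_n-\vartheta)\big|^p\ge\int|x|^p\,\cN(0,I(\theta)^{-1})(dx),
\]
and equality holds for $\widehat\theta_n$.
\end{enumerate}
The same assertions hold for continuous observations, that is, for $\G_n=\F_{T_n}$. In particular, the discrete and the continuous MLE differ by $o_{\P_\theta}(T_n^{-1/2})$.
\end{Theorem}
\begin{proof}
We only use that $\G_n\subset\F_{T_n}$ contains the sample, so both cases are covered. Write $T=T_n$. We verify the conditions of Proposition \ref{prop:IH} with $\varphi_n=T^{-1/2}\Id$ and $J_n=I$. The preceding results are applied on a compact neighbourhood $\Theta'$ of $\Theta$. Condition (L4) was noted after Theorem \ref{thm:LLN}.

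\textit{Step 1.} The variable $p_n(\theta)^{1/m}$ is the conditional $L^m$-norm of $\Lambda_T(\theta)^{1/m}$. Suppose that the segment from $\theta$ to $\theta'$ lies in $\Theta'$. The conditional Minkowski inequality, \eqref{eq:dLambda}, the Burkholder--Davis--Gundy inequality and Lemma \ref{lem:moments} give
\begin{align}\label{eq:Lm}
 \|p_n(\theta')^{1/m}-p_n(\theta)^{1/m}\|_{L^m(\Q)}&\le\|\Lambda_T(\theta')^{1/m}-\Lambda_T(\theta)^{1/m}\|_{L^m(\Q)}\\
 &\le\frac1m\int_0^1\|M_T^{\theta_s}(c_s)\|_{L^m(\P_{\theta_s})}ds\le C_m\sqrt T|\theta'-\theta| .\notag
\end{align}
This is (L1).

\textit{Step 2.} Take $F$ from Lemma \ref{lem:test}, and reject $\theta$ in favour of $\theta'$ when $2F>\E_\theta F+\E_{\theta'}F$. By Markov's inequality, the two error probabilities sum to at most $C_q(\sqrt T|\theta'-\theta|)^{-q}$ for every $q\ge2$. This sum dominates $\E_\Q[p_n(\theta)\wedge p_n(\theta')]$, which proves (L2).

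\textit{Step 3.} Let $\theta_n\to\theta$ in $\Theta_0$, and work under $\P_{\theta_n}$. By Theorem \ref{thm:LLN}, the bracket of $\xi_n=\xi_n(\theta_n)$ converges to $I(\theta)$. The martingale central limit theorem gives $\xi_n\Longrightarrow\cN(0,I(\theta))$. Put $L_n=\Lambda_T(\theta_n+u/\sqrt T)/\Lambda_T(\theta_n)$ and $a_n=\sqrt T\sigma^{-1}(b_{\theta_n+u/\sqrt T}-b_{\theta_n})$. Since $a_n-\sigma^{-1}\dot b_{\theta_n}u\to0$ in $\cC$,
\[
 \log L_n=\frac{M_T^{\theta_n}(a_n)}{\sqrt T}-\frac1{2T}\int_0^T|a_n(X_t)|^2dt=u^\top\xi_n-\frac12u^\top I(\theta)u+o_\P(1).
\]
Let $\bar\xi_n=\E[\xi_n\mid\G_n]$. Proposition \ref{prop:rec}(a), with $\e$ arbitrarily small, shows that $\E|\xi_n-\bar\xi_n|^2\to0$. Hence $L_n-Y_n\to0$ in probability, where $Y_n=\exp(u^\top\bar\xi_n-\frac12u^\top I(\theta)u)$ is $\G_n$-measurable.

The variables $L_n$ and their limit in law have mean one, so they are uniformly integrable. For every $R>0$,
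\[
 \E\big|L_n-\E[L_n\mid\G_n]\big|\le2\,\E|L_n-Y_n\wedge R| ,
\]
and the right-hand side vanishes as first $n\to\infty$ and then $R\to\infty$. Now $\E[L_n\mid\G_n]$ is the likelihood ratio of the sample, and $\log L_n$ is tight. This proves (a) and (L3).

\textit{Step 4.} Assertion (b) follows from Proposition \ref{prop:IH}. The inequality in (c) is the H\'ajek--Le Cam bound for LAN families \cite[Theorem II.12.1]{IH}, applied to the continuous record. Equality for $\widehat\theta_n$ follows from (b), used on a small ball around $\theta$, and the continuity of $I$.
\end{proof}

\begin{Remark}
Let $\Theta$ increase to $\mathcal O$ slowly enough with $n$. A diagonal argument then gives one sequence of estimators for which (b) holds uniformly on every compact subset of $\mathcal O$.
\end{Remark}

\section{The Volterra Ornstein--Uhlenbeck process}\label{sec:6}

Now let $\theta=(b,\beta)\in\R^d\times\mathcal S$. By \eqref{eq:VOU}, $\pi_\theta$ is Gaussian with mean $m_1=x_0+\widehat E_\beta(0)(b+\beta x_0)$ and second moment matrix $m_2=m_1m_1^\top+\int_0^\infty E_\beta\Sigma E_\beta^\top dt$. Stacking the columns of $(b,\beta)$, we get
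\[
 I(\theta)=\begin{pmatrix}1&m_1^\top\\m_1&m_2\end{pmatrix}\otimes\Sigma^{-1}.
\]
For $d=1$, the inverse of this matrix is the limit covariance in \cite[Theorems 5.1 and 5.5]{BFK}.

\subsection{Gaussian structure of the sample}
Let $\bG h=G*h$ and $V_\beta h=h+(\beta+\Id)E_\beta*h$. Then $V_\beta^{-1}=\Id-(\beta+\Id)\bG$ and $\bG V_\beta h=E_\beta*h$. Consequently
\begin{align}\label{eq:V}
 V_\beta=\Id+(\beta+\Id)\bG V_\beta,\qquad V_{\beta'}-V_\beta=V_\beta(\beta'-\beta)\bG V_{\beta'} .
\end{align}
The operators $V_\beta^{\pm1}$ and their derivatives in $\beta$ are bounded on $H$ and on $L^\infty$, uniformly in $T$.

Define $\ev h=((G*h)(t_j))_{j=1}^\ell$, and let $\Pi$ be the orthogonal projection of $H$ onto $(\ker\ev)^\perp$. By Lemma \ref{lem:kernel}(b), $\ev$ maps $\Pi H$ bijectively onto $\R^{\ell d}$. By \eqref{eq:VOU}, we have $(X_{t_j}-x_0)_j=\ev Y$, where $Y$ is Gaussian on $\Pi H$ with mean and covariance
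\[
 \mu_\theta=\Pi V_\beta(b+\beta x_0),\qquad\bC_{\beta,\Sigma}=\Pi V_\beta\Sigma V_\beta^*\Pi .
\]
Observing the sample is thus equivalent to observing $Y$. On $\Pi H$, the spectrum of $\bC_{\beta,\Sigma}$ is bounded away from $0$ and $\infty$, uniformly over all partitions.

\begin{Lemma}\label{lem:loc}
Let $N=N(\cP)$. For bounded $v$ and $M\in\R^{d\times d}$,
\[
 \|\Pi v\|_H\lesssim\sqrt N\|v\|_\infty,\qquad\|\Pi M\bG\|_\HS\lesssim\sqrt N|M| .
\]
Consequently $\mu_\theta$, $\bC_{\beta,\Sigma}-\Pi\Sigma\Pi$, and their first two derivatives in $(\theta,\Sigma)$ are $O(\sqrt N)$, in $H$ and in Hilbert--Schmidt norm respectively.
\end{Lemma}
\begin{proof}
For $t\ge0$ let $\mathrm d(t)=\dist(t,\{t_1,\dots,t_\ell\})$. Put $D=\{\mathrm d<2\}$ and $\chi=(1-\mathrm d)_+$, so that $|D|\le5N$. For $v\in H$ let $\bar v=\1_{D^c}v$ and $\phi=\chi\cdot(G*\bar v)$. On the support of $\chi$, the function $G*\bar v$ and its derivative equal $g_0*\bar v$ and $g_1*\bar v$. Here $g_0=G\1_{[1,\infty)}$ and $g_1=G'\1_{[1,\infty)}$, and both lie in $L^1\cap L^2$.

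Write $\phi=G*h$ by Lemma \ref{lem:kernel}(b). Then $\ev h=\ev\bar v$, so $\|\Pi\bar v\|_H\le\|h\|_{L^2}\lesssim\|\phi\|_{H^1}$. Therefore
\[
 \|\Pi v\|_H^2\lesssim\int_D\big(|v|^2+|g_0*\bar v|^2+|g_1*\bar v|^2\big)dt .
\]
This gives the first bound. For the second, sum this inequality over $v=M\bG e_i$, where $(e_i)$ is an orthonormal basis of $H$. Use that $\bG$ is bounded and that $h\mapsto\1_D(g*h)$ has squared Hilbert--Schmidt norm $\lesssim|D|\|g\|_{L^2}^2$. The last assertion follows from \eqref{eq:V}.
\end{proof}

Consider two Gaussian laws whose covariances have spectra in a fixed compact subset of $(0,\infty)$. Put $\varrho^2=|\mu-\mu'|^2+\|\bC-\bC'\|_\HS^2$, and let $\lambda_i$ be the eigenvalues of $\bC^{-1/2}\bC'\bC^{-1/2}$. Their densities satisfy, uniformly in the dimension,
\begin{align}\label{eq:aff}
 -\log\int\sqrt{pp'}=\frac14\big|(\bC+\bC')^{-1/2}(\mu-\mu')\big|^2+\frac12\sum_i\log\frac{1+\lambda_i}{2\sqrt{\lambda_i}}\asymp\varrho^2 .
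\end{align}
The next lemma is a standard computation. Conditions (L1)--(L4) are those of Proposition \ref{prop:IH}.

\begin{Lemma}\label{lem:gauss}
Let $\cN(\mu_n(\zeta),\bC_n(\zeta))$ be smooth families whose covariances have spectra as above, and let $\varphi_n\to0$ be invertible matrices. Write $\partial$ for the derivative in the direction $\varphi_nu$. Suppose that, locally uniformly in $\zeta$ and $u$,
\[
 |\partial\mu_n|+\|\partial\bC_n\|_\HS=O(1),\qquad\|\partial\bC_n\|_\op+|\partial^2\mu_n|+\|\partial^2\bC_n\|_\HS\longrightarrow0 .
\]
Then (L1) and (L3) hold with the Fisher information $J_n$ given by
\[
 u^\top J_nu=|\nu_u|^2+\tfrac12\|A_u\|_\HS^2,\qquad\nu_u=\bC_n^{-1/2}\partial\mu_n,\quad A_u=\bC_n^{-1/2}(\partial\bC_n)\bC_n^{-1/2}.
\]
If also $\varrho_n(\zeta,\zeta')\gtrsim|\varphi_n^{-1}(\zeta-\zeta')|$, then (L2) and (L4) hold.
\end{Lemma}
\begin{proof}
Let $g=\bC_n^{-1/2}(Y-\mu_n)$, a standard Gaussian vector. The score in the direction $\varphi_nu$ is
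\[
 u^\top\xi_n=\langle\nu_u,g\rangle+\tfrac12\big(\langle g,A_ug\rangle-\tr A_u\big).
\]
It is a polynomial of degree two with bounded variance, so all its moments are bounded. This gives (L1) as in \eqref{eq:Lm}. Let $a_i$ be the eigenvalues of $A_u$, and $\nu_i$ the coordinates of $\nu_u$ in an eigenbasis. Since $\max_i|a_i|\to0$,
\[
 \log\E e^{\mathrm iu^\top\xi_n}=-\frac12\sum_i\Big(\frac{\nu_i^2}{1-\mathrm ia_i}+\log(1-\mathrm ia_i)+\mathrm ia_i\Big)=-\frac12u^\top J_nu+o(1).
\]
Under $\zeta+\varphi_nu$, the vector $g$ has law $\cN(\nu,\Id+A)$, and $|\nu-\nu_u|+\|A-A_u\|_\HS\to0$ by Taylor's formula. With $\widetilde A=A(\Id+A)^{-1}$, the log-likelihood ratio equals
\[
 \big\langle(\Id+A)^{-1}\nu,\,g-\tfrac12\nu\big\rangle+\tfrac12\big(\langle g,\widetilde Ag\rangle-\tr\widetilde A\big)+\tfrac12\big(\tr\widetilde A-\log\det(\Id+A)\big).
\]
As $\|A\|_\op\to0$ and $\|A\|_\HS=O(1)$, this is $u^\top\xi_n-\frac12u^\top J_nu+o(1)$ in $L^2$. This proves (L3). The lower bound on $\varrho_n$ gives (L2) by \eqref{eq:aff}, and it gives (L4) on letting $\zeta'\to\zeta$.
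\end{proof}

\subsection{Arbitrary partitions}
In this subsection and the next, $\Sigma$ is known. We write $I_n(\theta)$ for the Fisher information of the sample on $\cP_n$.

\begin{Lemma}\label{lem:sep}
Let $\theta,\theta'\in\Theta$.
\begin{enumerate}
\item[(a)] If $d=1$ and $N(\cP)\ge2$, then $\varrho(\theta,\theta')\gtrsim\sqrt{N(\cP)}\,|\theta-\theta'|$.
\item[(b)] If $T\ge T_1$ and $\delta(\cP)\le\delta_1$, then $\varrho(\theta,\theta')\gtrsim\sqrt T\,|\theta-\theta'|$ in every dimension.
\end{enumerate}
\end{Lemma}
\begin{proof}
\textit{(a)} We may assume that $\Theta$ is a rectangle. Pick one observation time $s_i$ in each of the $N$ occupied unit intervals. By \eqref{eq:amalgam}, the map $h\mapsto((G*h)(s_i))_i$ has norm $\lesssim1$ from $H$ to $\R^N$, and it factors through $\Pi$. Hence
\[
 \varrho(\theta,\theta')^2\gtrsim\sum_i\Big(|\E_\theta X_{s_i}-\E_{\theta'}X_{s_i}|^2+|\Var_\theta X_{s_i}-\Var_{\theta'}X_{s_i}|^2\Big).
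\]
We have $E_\beta>0$, since $E_\beta=G_{|\beta|}/|\beta|$ for $\beta<0$ and $E_\beta\ge K$ for $\beta\ge0$. Also $\partial_\beta E_\beta=E_\beta*E_\beta$. So for $s\ge1$,
\[
 \partial_\beta\Var_\theta X_s\ge2\sigma^2\int_0^1E_\beta\,(E_\beta*E_\beta)\,dt\gtrsim1,\qquad\partial_b\E_\theta X_s\ge\int_0^1E_\beta\,dt\gtrsim1 .
\]
The variance does not depend on $b$, and $\partial_\beta\E_\theta X_s$ is bounded. Thus every summand with $s_i\ge1$ is $\gtrsim|\theta-\theta'|^2$. There are at least $N-1$ such summands.

\textit{(b)} The statistic $F$ of Lemma \ref{lem:test} is a quadratic polynomial in $Y$. Let $2S$ be its Hessian, and let $l,l'$ be its gradients at $\mu_\theta,\mu_{\theta'}$. We have
\[
 \Var_\theta F=\big|\bC_{\beta,\Sigma}^{1/2}l\big|^2+2\big\|\bC_{\beta,\Sigma}^{1/2}S\bC_{\beta,\Sigma}^{1/2}\big\|_\HS^2,
\]
and likewise for $\theta'$. Hence $|l|+|l'|+\|S\|_\HS\lesssim\sqrt T$. The claim follows from
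\[
 c_1T|\theta'-\theta|\le\E_{\theta'}F-\E_\theta F=\tfrac12\langle l+l',\mu_{\theta'}-\mu_\theta\rangle+\tr\big(S(\bC_{\beta',\Sigma}-\bC_{\beta,\Sigma})\big)\lesssim\sqrt T\varrho(\theta,\theta').\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:any}
Consider the VOU process under Assumption \ref{A}, observed on arbitrary partitions $\cP_n$, and put $N_n=N(\cP_n)$.
\begin{enumerate}
\item[(a)] If $N_n\not\to\infty$, then no sequence of estimators is consistent at two distinct parameter values.
\item[(b)] If $d=1$ and $N_n\to\infty$, then the eigenvalues of $I_n(\theta)$ are $\asymp N_n$, and
\[
 I_n(\theta)^{1/2}(\widehat\theta_n-\theta)\Longrightarrow\cN(0,\Id)
\]
uniformly on $\Theta_0$, with convergence of all moments.
\item[(c)] In any dimension there is $\delta_*=\delta_*(\Theta)>0$ such that the conclusion of (b) holds whenever $N_n\to\infty$ and $\delta(\cP_n)\le\delta_*$.
\end{enumerate}
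\end{Theorem}
\begin{proof}
If $N_n$ is bounded along a subsequence, then so is $\varrho(\theta,\theta')$ by Lemma \ref{lem:loc}. By \eqref{eq:aff}, no test separates $\theta$ and $\theta'$ with vanishing errors. This proves (a).

For (b) and (c) take $\varphi_n=N_n^{-1/2}\Id$, so that $J_n=I_n/N_n$. Lemmas \ref{lem:loc} and \ref{lem:sep}, used on a neighbourhood of $\Theta$, verify all hypotheses of Lemma \ref{lem:gauss}. In case (c) we also use $N_n\le T_n+1$. Now apply Proposition \ref{prop:IH}.
\end{proof}

\subsection{Necessity of the sampling condition}

\begin{Theorem}\label{thm:nec}
Consider the VOU process under Assumption \ref{A}. Let $T_n\to\infty$ and fix $\theta\in\R^d\times\mathcal S$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\delta(\cP_n)\to0$;
\item[(b)] $I_n(\theta)/T_n\to I(\theta)$;
\item[(c)] there are statistics $\widetilde\theta_n$ such that, for every $u$ and $\theta_n=\theta+u/\sqrt{T_n}$, we have $\sqrt{T_n}(\widetilde\theta_n-\theta_n)\Longrightarrow\cN(0,I(\theta)^{-1})$ under $\P_{\theta_n}$.
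\end{enumerate}
\end{Theorem}
\begin{proof}
\textit{Step 1.} Write $T=T_n$. Since $N(\cP_n)\le T+1$, Lemmas \ref{lem:loc} and \ref{lem:gauss} give (L3) with $\varphi_n=T^{-1/2}\Id$ and $J_n=I_n/T$, for any partitions. Under (a), comparing the limit laws of the log-likelihood ratio with Theorem \ref{thm:main}(a) gives (b), and Theorem \ref{thm:main}(b) gives (c).

Next we show that each of (b) and (c) implies
\begin{align}\label{eq:noloss}
 \liminf_{n\to\infty}T^{-1}u^\top I_n(\theta)u\ge u^\top I(\theta)u\qquad\text{for all }u .
\end{align}
For (b) this is clear. Assume (c), let $u\ne0$, and pass to a subsequence with $J_n(\theta)\to J$. Let $\Psi$ be the standard normal tail function. By (L3), the least sum of the error probabilities for testing $\theta$ against $\theta_n$ tends to $2\Psi(\frac12\sqrt{u^\top Ju})$. For the test that rejects when $2\sqrt Tu^\top I(\theta)(\widetilde\theta_n-\theta)>u^\top I(\theta)u$, this sum tends to $2\Psi(\frac12\sqrt{u^\top I(\theta)u})$. Hence $u^\top Ju\ge u^\top I(\theta)u$.

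\textit{Step 2.} Assume \eqref{eq:noloss}. Let $\Pi_\theta$ be the orthogonal projection of $H$ onto $(\ker\Pi V_\beta\sigma)^\perp$. Take $e\in\R^d$, regarded also as a constant function, and $u=(\sigma e,0)$. The formula of Lemma \ref{lem:gauss} gives $u^\top I_n(\theta)u=\|\Pi_\theta e\|_H^2$, whereas $Tu^\top I(\theta)u=\|e\|_H^2$. So $\|e-\Pi_\theta e\|_H^2=o(T)$. It follows that
\begin{align}\label{eq:ker}
 \Big|\int_0^Th_t\,dt\Big|\le o(\sqrt T)\,\|h\|_H\qquad\text{uniformly in }h\in\ker\Pi V_\beta\sigma .
\end{align}
Fix a unit vector $e$, and let $\phi(t)=(1\wedge\dist(t,\cP_n))\,e$ on $[0,T]$ and $\phi=0$ afterwards. Integrating over each gap gives $|\int_0^T\phi\,dt|\ge T\delta(\cP_n)/4$.

By Lemma \ref{lem:kernel}(b), $\phi=G*h_0$ on $[0,T]$ with $\|h_0\|_H\lesssim\sqrt T$. Since $\phi$ vanishes on $\cP_n$, we have $\Pi h_0=0$. Thus $h=\sigma^{-1}V_\beta^{-1}h_0$ lies in $\ker\Pi V_\beta\sigma$, has norm $\lesssim\sqrt T$, and satisfies $\phi=E_\beta*\sigma h$. Therefore
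\[
 \int_0^T\phi\,dt=\widehat E_\beta(0)\sigma\int_0^Th_s\,ds-\int_0^T\Big(\int_{T-s}^\infty E_\beta(r)\,dr\Big)\sigma h_s\,ds .
\]
The first term is $o(T)$ by \eqref{eq:ker}. The second is $o(T)$ by the Cauchy--Schwarz inequality and $E_\beta\in L^1$. Hence $\delta(\cP_n)\to0$.
\end{proof}

\subsection{Unknown diffusion matrix}
We now regard $\zeta=(\theta,\Sigma)$ as the parameter. Let $\mathcal Z$ be a compact set of pairs with $\theta\in\R^d\times\mathcal S$ and $\Sigma$ symmetric positive definite. Let $(\widehat\theta_n,\widehat\Sigma_n)$ maximise the Gaussian likelihood of the sample over $\mathcal Z$.

\begin{Theorem}\label{thm:sigma}
Consider the VOU process under Assumption \ref{A}. If $T_n\to\infty$ and $\delta(\cP_n)\to0$, then $\sqrt{T_n}(\widehat\theta_n-\theta)\Longrightarrow\cN(0,I(\theta)^{-1})$. The convergence is uniform on compact subsets of the interior of $\mathcal Z$, and all moments converge.
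\end{Theorem}
\begin{proof}
Write $T=T_n$ and $\sigma=\Sigma^{1/2}$. The results of Sections \ref{sec:3}--\ref{sec:5} and Lemma \ref{lem:sep}(b) are locally uniform in $\Sigma$. Indeed, the Gaussian law $\pi_\theta$ is continuous in $\zeta$, and otherwise the constants depend on $\sigma$ only through $|\sigma|+|\sigma^{-1}|$.

\textit{Step 1.} For symmetric $M$ put $q_n(M)=\|\Pi M\Pi\|_\HS$. We claim that
\begin{align}\label{eq:q}
 T^{-1/2}\min_{|M|=1}q_n(M)\longrightarrow\infty .
\end{align}
The operator $h\mapsto(G*h)^{\cP_n}$ vanishes on $\ker\Pi$. Its squared Hilbert--Schmidt distance from $\bG$ is $\lesssim T(w(\eta)^2+\eta)$, where $\eta=\sqrt{\delta(\cP_n)}$. Hence $\|\bG(\Id-\Pi)\|_\HS=o(\sqrt T)$.

Fix $r\in(0,1)$ and let $\mathbf K_rh=\kappa_r*h$, a contraction on $H$. With $\psi$ from Lemma \ref{lem:kernel}(c),
\[
 \|\mathbf K_r(\Id-\Pi)\|_\HS\le\|\psi\|_{L^1}\|\bG(\Id-\Pi)\|_\HS+C\e\sqrt T .
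\]
As $\e$ is arbitrary, the left-hand side is $o(\sqrt T)$. For $s,t\ge r$, the kernel of $\mathbf K_rM\mathbf K_r^*$ is $r^{-2}(r-|t-s|)_+M$. So for $|M|=1$,
\[
 q_n(M)\ge\|\mathbf K_r\Pi M\Pi\mathbf K_r^*\|_\HS\ge\|\mathbf K_rM\mathbf K_r^*\|_\HS-o(\sqrt T)\ge\tfrac12\sqrt{T/r}-o(\sqrt T).
\]
Letting $r\downarrow0$ proves \eqref{eq:q}.

Choose block diagonal matrices $\varphi_n$ with $|\varphi_n^{-1}(v,M)|^2=T|v|^2+q_n(M)^2$. By \eqref{eq:q}, $|\varphi_n|\lesssim T^{-1/2}$. Lemma \ref{lem:loc} then verifies the derivative conditions of Lemma \ref{lem:gauss}.

\textit{Step 2.} We show that drift and diffusion are asymptotically orthogonal. For $\eta\in(0,1)$ let $\bG^\eta h(t)=(G*h)(\eta\lfloor t/\eta\rfloor)$. Then $\|\bG-\bG^\eta\|_\HS\lesssim\sqrt Tw(\eta)$. The operator $\bG^\eta$ has rank at most $dT/\eta$ and Hilbert--Schmidt norm $\lesssim\sqrt T$, so its trace norm is $\lesssim T\eta^{-1/2}$.

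Let $D_1=\bC_{\beta,\Sigma}-\bC_{\beta',\Sigma}$. By \eqref{eq:V}, it is a sum of two products of bounded operators. Each contains a factor $(\beta-\beta')\bG$ or its adjoint. Hence, for every operator $S$ of finite rank,
\begin{align}\label{eq:orth}
 |\tr(D_1S)|\lesssim\sqrt T\,|\beta-\beta'|\Big(w(\eta)\|S\|_\HS+\sqrt{T/\eta}\,\|S\|_\op\Big).
\end{align}
Let $M=\Sigma-\Sigma'$ and $D_2=\bC_{\beta',\Sigma}-\bC_{\beta',\Sigma'}$. By Lemma \ref{lem:loc} and \eqref{eq:q}, we have $\|D_2\|_\HS=(1+o(1))q_n(M)$ and $\sqrt T\|D_2\|_\op=o(1)q_n(M)$. As $\eta$ is arbitrary, \eqref{eq:orth} gives $|\tr(D_1D_2)|\le o(1)\sqrt T|\theta-\theta'|\,q_n(M)$. Together with Lemma \ref{lem:sep}(b), this yields for large $n$
\[
 \varrho(\zeta,\zeta')^2=\|\mu_\theta-\mu_{\theta'}\|_H^2+\|D_1+D_2\|_\HS^2\gtrsim T|\theta-\theta'|^2+q_n(M)^2 .
\]
So Lemma \ref{lem:gauss} and Proposition \ref{prop:IH} apply.

\textit{Step 3.} Let $\beta'\to\beta$ in \eqref{eq:orth}, with $S=\bC^{-1}(\partial\bC)\bC^{-1}$ for a derivative $\partial$ in a $\Sigma$-direction. This shows that the off-diagonal blocks of $J_n$ tend to zero. The drift block is $I_n(\theta)/T$. It tends to $I(\theta)$ locally uniformly, by comparison of (L3) with Theorem \ref{thm:main}(a) along convergent parameter sequences. Hence the drift block of $J_n^{-1}$ tends to $I(\theta)^{-1}$, which completes the proof.
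\end{proof}

\section{Examples and conclusion}\label{sec:7}

\subsection{Examples}

\begin{Example}[fractional kernel]\label{ex:frac}
Let $K(t)=t^{\alpha-1}\Id/\Gamma(\alpha)$ with $\alpha\in(1/2,1)$. Then $\widehat K(z)^{-1}=z^\alpha\Id$. So $\mathcal S$ consists of the matrices whose eigenvalues satisfy $\lambda\ne0$ and $|\arg\lambda|>\alpha\pi/2$, which is Matignon's stability region \cite{Matignon}. It includes matrices with eigenvalues of positive real part.

For $d=1$ we have $\gamma=\alpha-1/2$ and $L((0,T])\asymp T^{1-\alpha}$. The conditions \eqref{eq:old} force $n\gg T_n^{1+1/(2\gamma)}$ and $T_n/|\cP_{m(n)}|\gg n^{1/\gamma}$. The number of observations must therefore be of larger order than $T_n^{1/\gamma+1/(2\gamma^2)}$. By Theorems \ref{thm:main} and \ref{thm:nec}, $\ell_n$ equidistant observations achieve the same limit if and only if $\ell_n/T_n\to\infty$, whatever the value of $\alpha$.
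\end{Example}

\begin{Example}[other kernels and drifts]
Assumption \ref{A} allows diagonal kernels with a different fractional order in each component. It also allows $K(t)=\int_2^\infty e^{-xt}x^{-1/2}(\log x)^{-1}dx$. For this kernel $\int_0^hK^2\asymp1/\log(1/h)$ as $h\downarrow0$, so no H\"older exponent $\gamma>0$ exists. By Remark \ref{rem:diss}, Theorem \ref{thm:main} applies with every admissible scalar kernel to the drift $b_\theta(x)=\theta_1-\theta_2x-\theta_3\arctan x$, where $\theta_2,\theta_3>0$.
\end{Example}

\begin{Example}[constant kernel]\label{ex:markov}
Let $K=\Id$ and let the step $\Delta$ be constant. For $d=1$ the discretised estimator of \cite{BFK} is the least squares estimator of $(e^{\beta\Delta}-1)/\Delta=\beta+\beta^2\Delta/2+O(\Delta^2)$. It therefore cannot satisfy \eqref{eq:mainintro} without a rate condition.

For $d=2$ take $b=0$, $\Sigma=\Id$ and $\beta=\left(\begin{smallmatrix}-1&-\omega\\\omega&-1\end{smallmatrix}\right)$. Then $\omega$ and $\omega+2\pi/\Delta$ give the same law of the sample. This classical aliasing effect \cite{Phillips} shows that Theorem \ref{thm:any}(b) fails for $d\ge2$.
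\end{Example}

\subsection{Conclusion}
For the ergodic VOU process, $\delta(\cP_n)\to0$ is necessary and sufficient for estimating the drift with the precision of a continuous record. In dimension one, $N(\cP_n)\to\infty$ is necessary and sufficient for asymptotic normality of the MLE. Neither condition involves the roughness of the kernel. For nonlinear drifts we have proved sufficiency only, and there the exact likelihood is not available in closed form. State-dependent diffusion coefficients and unknown kernels are not treated here.

\appendix

\section{From likelihood ratios to the MLE}

The following is a version of the theorem of Ibragimov and Has'minskii \cite[Section III.1]{IH}. We include a proof in the form used above.

Let $\Theta_0,\Theta,\Theta'\subset\R^k$ be compact sets, each contained in the interior of the next. For $\theta\in\Theta'$ let $p_n(\theta)$ be almost everywhere positive probability densities, continuous in $\theta$. Let $\varphi_n\to0$ be invertible matrices, and put $Z_{n,\theta}(u)=p_n(\theta+\varphi_nu)/p_n(\theta)$.

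\begin{Proposition}\label{prop:IH}
Suppose that the following conditions hold for all large $n$.
\begin{enumerate}
\item[(L1)] For every $m\ge2$, we have $\int|p_n(\theta)^{1/m}-p_n(\theta')^{1/m}|^m\le C_m|\varphi_n^{-1}(\theta-\theta')|^m$ whenever the segment from $\theta$ to $\theta'$ lies in $\Theta'$.
\item[(L2)] For every $q\ge2$, we have $\int p_n(\theta)\wedge p_n(\theta')\le C_q|\varphi_n^{-1}(\theta-\theta')|^{-q}$ for $\theta,\theta'\in\Theta'$.
\item[(L3)] There are uniformly bounded symmetric matrices $J_n(\theta)$ and random vectors $\xi_n(\theta)$ with the following property. Along any subsequence with $\theta_n\in\Theta_0$ and $J_n(\theta_n)\to J$, we have under $p_n(\theta_n)$ that $\xi_n(\theta_n)\Longrightarrow\cN(0,J)$ and, for each $u$,
\[
 \log Z_{n,\theta_n}(u)=u^\top\xi_n(\theta_n)-\tfrac12u^\top Ju+o_\P(1).
\]
\item[(L4)] The eigenvalues of $J_n(\theta)$ are bounded below by a positive constant on $\Theta_0$.
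\end{enumerate}
Let $\widehat\theta_n$ maximise $p_n$ over $\Theta$, and put $\widehat u_n=\varphi_n^{-1}(\widehat\theta_n-\theta)$. Then, uniformly in $\theta\in\Theta_0$, all moments of $\widehat u_n$ are bounded and $\widehat u_n-J_n(\theta)^{-1}\xi_n(\theta)\to0$ in probability.
\end{Proposition}
\begin{proof}
Fix $\theta_n\in\Theta_0$, write $Z_n=Z_{n,\theta_n}$, and let $m>2k$. Let $\mathcal Q$ be a unit cube that meets $\varphi_n^{-1}(\Theta-\theta_n)$. For large $n$ we have $\theta_n+\varphi_n\mathcal Q\subset\Theta'$. By (L1) and Kolmogorov's criterion, the $1/2$-H\"older seminorm of $Z_n^{1/m}$ on $\mathcal Q$ has a uniformly bounded $m$-th moment.

Suppose that $\mathcal Q$ has distance $R\ge1$ from the origin. Choose a $1/R$-net of $\mathcal Q$ with $O(R^k)$ points. If $\sup_{\mathcal Q}Z_n\ge1$, then either the seminorm is at least $\sqrt R/2$, or $Z_n\ge2^{-m}$ at a point of the net. By (L2), $\P[Z_n(u)\ge2^{-m}]\le2^m\E[Z_n(u)\wedge1]\lesssim R^{-q}$ for $u\in\mathcal Q$. Hence
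\[
 \P\big[\sup\nolimits_{\mathcal Q}Z_n\ge1\big]\le C_{m,q}\big(R^{-m/2}+R^{k-q}\big).
\]
Since $Z_n(\widehat u_n)\ge1$ and $m,q$ are arbitrary, summing over lattice cubes shows that $\P[|\widehat u_n|>R]$ decays faster than any power of $R$, uniformly in $n$. This bounds the moments.

Now pass to a subsequence with $J_n(\theta_n)\to J$, and put $\widetilde Z_n(u)=\exp(u^\top\xi_n-\frac12u^\top Ju)$. On each ball, $Z_n^{1/m}$ and $\widetilde Z_n^{1/m}$ are tight in the uniform norm, and $\log\widetilde Z_n$ is bounded in probability. So (L3) implies that $\log Z_n-\log\widetilde Z_n\to0$ in probability, uniformly on balls. Every ball lies in $\varphi_n^{-1}(\Theta-\theta_n)$ for large $n$. By (L4), $\log\widetilde Z_n$ is strongly concave with maximiser $J^{-1}\xi_n$. Both this maximiser and $\widehat u_n$ are tight, so their difference tends to zero in probability.
\end{proof}

\end{document}
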